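\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Non-large pro-$p$ extensions]{Non-large pro-$p$ extensions of number fields with dense ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
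A field is large if every smooth curve over it with a rational point has infinitely many. For every number field $K$, prime $p$ and $\varepsilon>0$, we find a set $P$ of primes of density greater than $1-\varepsilon$, containing any prescribed finite set, such that the maximal abelian pro-$p$ extension of $K$ unramified outside $P$ is not large. When $K$ is real abelian and $p$ is odd, we prove the same for the full maximal pro-$p$ extension unramified outside $P$. The first result rests on a criterion which asks only that the twists of one abelian variety have rank smaller than its dimension.
\end{abstract}

\maketitle

\section{Introduction}

A field $\Omega$ is called \textbf{large} (or \textbf{ample}) if every smooth curve over $\Omega$ that has an $\Omega$-rational point has infinitely many. The notion is due to Pop \cite{Pop}, who showed that finite split embedding problems over such fields have regular solutions. He also showed that algebraic extensions of large fields are large. Among algebraic extensions of $\Q$, failure to be large therefore passes to subfields, and one wants to know how big a non-large field can be.

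Number fields are not large, whereas the field of all totally real numbers is. The central open case is $\Q^{\ab}$, whose largeness would imply Shafarevich's conjecture that its absolute Galois group is free; see \cite{BF} for a survey. The usual way to prove that an infinite extension is not large is to apply the following theorem \cite{FP}, which for elliptic curves goes back to Tamagawa.

\begin{theorem}[Fehm--Petersen (2010)]\label{thm:FP}
Every nonzero abelian variety over a large field of characteristic $0$ has infinite rank.
\end{theorem}

The main supply of abelian varieties of finite rank comes from \cite{Kato,Rohrlich}.

\begin{theorem}[Kato, Rohrlich]\label{thm:KR}
An elliptic curve over $\Q$ has finite rank over any abelian extension of $\Q$ in which only finitely many primes ramify. Such an extension is therefore not large.
\end{theorem}

Mazur and Rubin \cite{MR18,MR20} used Diophantine stability to build many more non-large fields, as towers of suitably chosen cyclic extensions. Johnson and Ye \cite{JY} gave a model-theoretic construction. The work of Mazur and Rubin (see also \cite{MR10}) exploits the fact that ramification at a prime where the local cohomology vanishes has no effect on a Selmer group. This allows infinitely many ramified primes. However, one first has to make the Selmer group vanish, which in general imposes splitting conditions on the extension. Moreover, for the $p$-Selmer group of an elliptic curve, the density of the harmless primes is bounded away from $1$ in terms of $p$.

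In this paper we treat fields that are defined by ramification alone. For a number field $K$, a prime $p$ and a set $P$ of rational primes, let $K_P(p)$ be the maximal pro-$p$ extension of $K$ unramified at all finite places not above $P$. Let $K_P^{\ab}(p)$ be its maximal abelian subextension. For a cyclic extension $F/\Q$ put
\[
P(F):=\{\text{primes that do not split completely in } F\}.
\]
This set is defined by congruences and has density $1-1/[F:\Q]$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, $p$ a prime, $S$ a finite set of primes, and $\varepsilon>0$.
\begin{enumerate}
\item There is a set $P=P(F)\supseteq S$ of density greater than $1-\varepsilon$ such that $K_P^{\ab}(p)$ is not large.
\item If $K$ is a real abelian field and $p$ is odd, there is a set $P=P(F)\supseteq S$ of density greater than $1-\varepsilon$ such that $K_P(p)$ is not large.
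\end{enumerate}
\end{theorem}

Only primes of norm $1$ modulo $p$ can ramify tamely in a $p$-extension. The field $F$ will be linearly disjoint from the Galois closure of $K(\mu_p)$, so $P$ has the same density among these primes. In particular, the Galois groups in the theorem are not topologically finitely generated. The sets $P$ can be made explicit.

\begin{corollary}\label{cor:example}
Let $m$ be an odd prime such that $n=2m+1$ is prime. Then
\[
\Q\bigl(\sqrt{-1},\ \sqrt q \ :\ q \text{ prime},\ q\not\equiv\pm1 \!\!\pmod n\bigr)
\]
is not large.
\end{corollary}

For $n=107$, this field contains the square roots of more than $98\%$ of the primes. We do not reach the set of all primes, so we do not decide whether the compositum of all quadratic fields is large.

The paper is organised as follows. In Section~\ref{sec:criterion} we replace Theorem~\ref{thm:FP} by a criterion that tolerates infinite rank. It is a Chabauty-type argument, modelled on the formal immersion method of Mazur and Kamienny \cite{Maz78,Kam} and applied to all characters at once. In Section~\ref{sec:abelian} we prove part (1). We use the descent on elliptic curves with complex multiplication familiar from Coates and Wiles \cite{CW}, twisted by a character of $F$. We cannot make the resulting Selmer group vanish. Instead we make it small compared with the degree of an auxiliary field, by a variant of the transverse local conditions of Mazur and Rubin \cite{MR04}. In Section~\ref{sec:full} we prove part (2), using Mazur's Eisenstein descent \cite{Maz77}, twisted by an odd character as in \cite{Maz79}, and a theorem of Washington \cite{Was}. Section~\ref{sec:future} describes what remains open.

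\section{Large fields and ranks of twists}\label{sec:criterion}

Let $A$ be an abelian variety over a number field $K$. Let $\chi$ be a character of finite order of $G_K$, with values in an algebraically closed field $C$ of characteristic $0$. We write $r(A/K,\chi)$ for the dimension of the $\chi$-eigenspace of $A(\overline K)\otimes C$. This representation is defined over $\Q$, so $r(A/K,\chi)$ depends only on the kernel of $\chi$.

Throughout this section $\Omega/K$ is a Galois extension and $\lambda$ is a finite place of $K$, of residue characteristic $\ell$, that is unramified in $\Omega$. We fix an embedding $\overline K\subset\overline\Q_\ell$ inducing $\lambda$.

\subsection{Points with all conjugates near the origin}

The first step uses a form of Julia Robinson's definition of a valuation ring.

\begin{lemma}\label{lem:close}
Suppose that $\Omega$ is large. Let $Y\subset\mathbb A^s_K$ be a closed subscheme that contains the origin and is smooth of dimension one there. For every $\delta>0$ there is a point $x\ne0$ in $Y(\Omega)$ such that $|\sigma x_j|<\delta$ for all $j$ and all $\sigma\in\Gal(\Omega/K)$.
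\end{lemma}

\begin{proof}
Let $\varpi\in K$ be a uniformiser at $\lambda$, and choose $c\ge0$ with $|\varpi|^c<\delta$. Define a finite cover $Y'\to Y$ by
\[
y_j^2=1+\varpi^{-2c-1}x_j^2\qquad(1\le j\le s).
\]
It is \'etale at $(0;1,\dots,1)$, so $Y'$ is a smooth curve near this rational point. Hence $Y'(\Omega)$ is infinite and contains a point with $x\ne0$.

The valuation $v$ on $\Omega$ with $v(\varpi)=1$ has value group $\Z$. If $v(x_j)\le c$, then the right hand side above has odd valuation, which is impossible. Thus $|x_j|<\delta$. Since $Y'$ is defined over $K$, the same holds for every conjugate of $x$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Suppose that $\Omega/K$ is an abelian pro-$p$ extension with $p\neq\ell$, and that $\Omega$ is large. Then for every abelian variety $A/K$ there is a character $\chi$ of $\Gal(\Omega/K)$, of finite order, such that
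\[
r(B/K,\chi)\ge\dim B
\]
for every quotient $B$ of $A$ over $K$.
\end{proposition}

\begin{proof}
Let $g=\dim A>0$. Embed an affine neighbourhood $U$ of $0\in A$ as a closed subvariety of an affine space, so that $0$ is the origin and the first $g$ coordinates $z=(z_1,\dots,z_g)$ are local parameters at $0$. These identify the Lie algebra of $A$ with $K^g$. Let $e_1,\dots,e_g$ be the standard basis, and let $\log\colon A(\overline\Q_\ell)\to\overline\Q_\ell^{\,g}$ be the logarithm.

Near the origin, the remaining coordinates and the logarithm are convergent power series in $z$, and $\log=z+(\text{higher terms})$. So there is $\delta>0$ such that every $R\ne0$ in $U(\overline\Q_\ell)$ whose coordinates have absolute value less than $\delta$ satisfies
\begin{equation}\label{eq:log}
z(R)\ne0\qquad\text{and}\qquad|\log R-z(R)|<|z(R)|
\end{equation}
in the maximum norm.

Let $Y\subset U^g$ consist of the tuples $(R_1,\dots,R_g)$ with $z(R_i)=te_i$ for all $i$, where $t=z_1(R_1)$. It is the preimage of a line under a map that is \'etale at the origin, so Lemma~\ref{lem:close} applies to it. We obtain a tuple, defined over a finite subextension $M$ of $\Omega/K$, with $t\ne0$ and such that every conjugate of every $R_i$ satisfies \eqref{eq:log}.

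Put $G=\Gal(M/K)$ and $\rho=\max_{\sigma\in G}|\sigma t|>0$. For a character $\chi\colon G\to\overline\Q_\ell^\times$ and $R\in A(M)$, set
\[
t_\chi=\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma t,\qquad
\log_\chi R=\sum_{\sigma\in G}\chi(\sigma)^{-1}\log(\sigma R).
\]
We have $\sigma t=(\#G)^{-1}\sum_\chi\chi(\sigma)t_\chi$, and $\#G$ is an $\ell$-adic unit. Hence some $\chi$ has $|t_\chi|=\rho$. For this $\chi$, \eqref{eq:log} gives
\[
|\log_\chi R_i-t_\chi e_i|<\rho=|t_\chi|\qquad(1\le i\le g).
\]
The vectors $\log_\chi R_i$ therefore form a basis of $\overline\Q_\ell^{\,g}$.

Since $\log_\chi(\sigma R)=\chi(\sigma)\log_\chi R$, the linear extension of $\log_\chi$ to $A(M)\otimes\overline\Q_\ell$ kills every eigenspace except that of $\chi$. So the $\chi$-eigenspace surjects onto the Lie algebra of $A$ over $\overline\Q_\ell$. By functoriality of the logarithm, the same is true for every quotient $B$.
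\end{proof}

\section{Abelian pro-$p$ extensions}\label{sec:abelian}

In this section we prove part (1) of Theorem~\ref{thm:main} and Corollary~\ref{cor:example}.

Put $\pi=(1+\sqrt{1-4p})/2$ and $k=\Q(\pi)$. Then $\pi\bar\pi=p$ and $\pi+\bar\pi=1$, so $p$ splits in $k$. Let $E$ be an elliptic curve with complex multiplication by $\Z[\pi]$. It has potentially good reduction everywhere \cite{ST}.

Enlarging $K$ enlarges $K_P^{\ab}(p)$, so we may assume the following.
\begin{itemize}
\item[(K1)] $K$ is Galois over $\Q$ and contains $k$ and $\mu_p$.
\item[(K2)] $E$, its endomorphisms and the points of $E[\pi]$ are defined over $K$, and $E/K$ has good reduction everywhere.
\end{itemize}
We normalise the complex multiplication so that $\pi$ acts on the Lie algebra of $E$ as $\pi\in K$. We shall prove this more precise statement.

\begin{theorem}\label{thm:precise}
Assume \textup{(K1)} and \textup{(K2)}. Let $F/\Q$ be cyclic of odd prime degree $m$, where $m\nmid p[K:\Q]$ and $k\not\subset\Q(\mu_m)$. Suppose that $P=P(F)$ contains $p$. Then $K_P^{\ab}(p)$ is not large.
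\end{theorem}

\subsection{Selmer groups in $p$-extensions}

A Galois cohomology class is \emph{unramified} at a finite place if its restriction to the inertia group is zero. For a finite module, the group of unramified local classes has the same order as the local $H^0$.

\begin{lemma}\label{lem:control}
Let $\F$ be a finite field of characteristic $p$. Let $N/M$ be a Galois $p$-extension of number fields with group $G$, and let $\psi\colon G_M\to\F^\times$ be a nontrivial character.
\begin{enumerate}
\item Restriction is an isomorphism $H^1(M,\F(\psi))\to H^1(N,\F(\psi))^G$.
\item Let $v$ be a finite place of $M$. Suppose that $v$ is unramified in $N$, or that $\psi$ is nontrivial on $G_{M_v}$. Then a class is unramified at $v$ if and only if its restriction to $N$ is unramified above $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $\psi$ is prime to $p$, so $\psi$ is nontrivial on $G_N$. Part (1) then follows from inflation-restriction.

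In part (2), one implication is obvious. So is the other if $v$ is unramified in $N$. In the remaining case, let $w$ be a place of $N$ above $v$. Then $H^0(N_w,\F(\psi))=0$. Hence every unramified class over $N_w$ is zero, and restriction from $M_v$ to $N_w$ is injective. A class that becomes unramified at $w$ is therefore already zero at $v$.
\end{proof}

We return to the setting of Theorem~\ref{thm:precise}. Put $\F=\F_p(\mu_m)$, and fix a character $\psi\colon G_\Q\to\F^\times$ that cuts out $F$. Call a number field $M$ a \textbf{$p$-tower} if it is obtained from $K$ by a finite chain of Galois $p$-extensions. The degree of $M$ and all its local degrees over $\Q$ are then prime to $m$. Consequently
\begin{equation}\label{eq:silent}
\psi\text{ is nontrivial on }G_{M_v}\text{ for every place $v$ of $M$ above }P.
\end{equation}
For a $p$-tower $M$ define the finite-dimensional $\F$-vector spaces
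\begin{align*}
H(M)&=\{c\in H^1(M,\F(\psi)) : c\text{ is unramified at every finite }v\nmid\pi\},\\
H^*(M)&=\{c\in H^1(M,\F(\psi^{-1})) : c\text{ is unramified at every finite }v\nmid\bar\pi\}.
\end{align*}
If $N/M$ is a Galois $p$-extension with group $G$, unramified outside $P$, then Lemma~\ref{lem:control} gives
\begin{equation}\label{eq:control}
H(N)^G\cong H(M),\qquad\text{and hence}\qquad\dim H(N)\le[N:M]\dim H(M).
\end{equation}
The inequality holds because a finite $\F[G]$-module $V$ embeds in $\F[G]^{\dim V^G}$.

\subsection{A field with a small Selmer group}

We use the formula of Greenberg and Wiles \cite[Theorem 8.7.9]{NSW}. Let $T$ be a finite $\F[G_M]$-module with Cartier dual $T^*$. Let $\mathcal L=(\mathcal L_v)$ be local conditions, equal to the unramified ones for almost all $v$, and let $\mathcal L^\perp$ be their annihilators. Then
\begin{equation}\label{eq:GW}
\begin{split}
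\dim H^1_{\mathcal L}(M,T)-\dim H^1_{\mathcal L^\perp}(M,T^*)
={}&h^0(M,T)-h^0(M,T^*)\\
&+\sum_v\bigl(\dim\mathcal L_v-h^0(M_v,T)\bigr),
\end{split}
\end{equation}
where $h^0=\dim H^0$ and the sum is over all places.

\begin{lemma}\label{lem:balanced}
For every $p$-tower $M$, the group $H^*(M)$ is the dual Selmer group of $H(M)$, and $\dim H(M)=\dim H^*(M)$.
\end{lemma}

\begin{proof}
Let $T=\F(\psi)$. Since $\mu_p\subset M$, we have $T^*\cong\F(\psi^{-1})$. Both global $H^0$ terms in \eqref{eq:GW} vanish. At finite places $v\nmid p$, the unramified conditions annihilate each other exactly and contribute $0$.

At $v\mid p$, neither $T$ nor $T^*$ has local invariants, by \eqref{eq:silent}. So the unramified conditions are zero, and $\dim H^1(M_v,T)=[M_v:\Q_p]$ by the local Euler characteristic formula. This identifies the dual Selmer group. The places dividing $\bar\pi$ contribute $0$, and those dividing $\pi$ contribute $[M:k]$ in total. Finally, $M$ has $[M:k]$ infinite places, all complex, and each contributes $-1$.
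\end{proof}

\begin{proposition}\label{prop:small}
There is a $p$-tower $L$ with $\dim H(L)<\frac12[L:K]$.
\end{proposition}

\begin{proof}
Let $r=\dim H(K)$. If $r=0$ take $L=K$. Otherwise choose $a$ with $p^a>2r$, and put $M=K(\mu_{p^a})$. This is a $p$-extension of $K$ ramified only above $p$. By \eqref{eq:control}, the integer $s=\dim H(M)$ satisfies $0<s\le r[M:K]$.

\emph{Step 1. There is a set $Q$ of $s$ primes of $M$, each split in $MF$, such that no nonzero class in $H(M)$ or $H^*(M)$ is locally trivial at all primes of $Q$.}

Suppose that fewer than $s$ primes have been chosen. At a prime that splits in $MF$, the unramified classes form a space of dimension one. So there are nonzero classes $c\in H(M)$ and $c^*\in H^*(M)$ that are locally trivial at the chosen primes. As $p\nmid m$, they restrict to nonzero homomorphisms $G_{MF}\to\F$.

A group is not the union of two proper subgroups, so some element of $G_{MF}$ lies in neither kernel. By Chebotarev's theorem there is a prime, split in $MF$, at which $c$ and $c^*$ are both locally nontrivial. Adding this prime lowers by one the dimension of the space of locally trivial classes, both in $H(M)$ and in $H^*(M)$. By Lemma~\ref{lem:balanced}, both spaces are zero after $s$ steps. By \eqref{eq:silent}, no prime of $Q$ lies above $P$.

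\emph{Step 2. A class in $H^1(M,\F(\psi))$ that is unramified away from $\pi$ and $Q$ lies in $H(M)$.}

At $\mathfrak q\in Q$ the module is trivial and $\mu_p\subset M_{\mathfrak q}$, so the local $H^1$ has dimension two. Removing the conditions at $Q$ thus raises the right hand side of \eqref{eq:GW} from $0$ to $s$. The dual Selmer group becomes zero by Step 1. The enlarged group therefore has dimension $s$, and so equals $H(M)$.

\emph{Step 3. Construction of $L$.}

The extension $MF/M$ has prime degree $m$. It is ramified, because $F/\Q$ is ramified and the local degrees of $M$ are prime to $m$. So it is linearly disjoint from the Hilbert class field of $M$, and every ideal class of $M$ contains a prime that is inert in $MF$. Such a prime lies above $P$. We can therefore find $\alpha\in M$ and a prime $\mathfrak r$ above $P$ with
\[
(\alpha)=\mathfrak r\prod_{\mathfrak q\in Q}\mathfrak q.
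\]
Let $L=M(\alpha^{1/p^a})$. This extension of $M$ is cyclic of degree $p^a$, totally ramified at $Q$, and unramified outside $P$ and $Q$.

Let $H_0\subset H(L)$ consist of the classes that are locally trivial at the $s$ primes of $L$ above $Q$. It has codimension at most $s$ and is stable under $\Gal(L/M)$. By Lemma~\ref{lem:control}, an invariant class in $H_0$ comes from a class $c$ over $M$ that is unramified away from $\pi$ and $Q$. By Step 2, $c$ is also unramified at $Q$.

An unramified homomorphism $G_{M_{\mathfrak q}}\to\F$ that vanishes over a totally ramified extension is zero. So $c$ is locally trivial at $Q$, and $c=0$ by Step 1. The $p$-group $\Gal(L/M)$ thus has no nonzero fixed vector in $H_0$, which forces $H_0=0$. Hence
\[
\dim H(L)\le s\le r[M:K]=\frac r{p^a}[L:K]<\frac12[L:K].\qedhere
\]
\end{proof}

\subsection{Bounding the ranks of twists}

Let $A_0$ be the kernel of the trace map $\Res_{KF/K}E\to E$. It is an abelian variety over $K$ of dimension $m-1$.

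\begin{lemma}\label{lem:rank}
Let $L$ be a $p$-tower, and let $\chi$ be a character of $G_L$ of $p$-power order that is unramified outside $P$. Then
\[
r(A_0/L,\chi)\le2(m-1)\dim H(L).
\]
\end{lemma}

\begin{proof}
Let $N/L$ be the cyclic extension cut out by $\chi$, with group $G=\langle\sigma\rangle$. Put $h=\dim H(L)$ and $\Delta=\Gal(NF/N)$. Then $\Delta$ has order $m$ and $\Gal(NF/L)=\Delta\times G$.

Let $W=\Z_p[\mu_m]$, and let $\tilde\psi$ be the lift of $\psi$ to a character of order $m$ with values in $W$. Make $W$ a $\Z[\pi]$-algebra through the embedding $\Z[\pi]\to\Z_p$ under which $\pi$ is not a unit. Consider the finitely generated $W[G]$-module
\[
X=\bigl(E(NF)\otimes_{\Z[\pi]}W(\tilde\psi)\bigr)^\Delta.
\]

The isogeny $\pi$ is \'etale on the smooth model of $E$ at every place not dividing $\pi$, and $E[\pi]\cong\F_p$ as a Galois module. So the Kummer map embeds $E(NF)/\pi E(NF)$ in the group of classes in $H^1(NF,\F_p)$ that are unramified away from $\pi$. We tensor with $\F(\psi)$ and take $\Delta$-invariants. Since $p\nmid m$, this gives a $G$-equivariant injection $X/pX\to H(N)$.

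By \eqref{eq:control}, the kernel of $\sigma-1$ on $X/pX$ has dimension at most $h$. So does its cokernel. By Nakayama's lemma, $X$ is generated by $h$ elements over the local ring $W[G]$. Hence every character of $G$ has multiplicity at most $h$ in $X\otimes_W\overline\Q_p$.

Now decompose $E(NF)\otimes_\Z\overline\Q_p$ into simultaneous eigenspaces $V(\tau,\eta,\xi)$, where $\tau$ is an embedding of $k$, and $\eta$ and $\xi$ are characters of $\Delta$ and $G$. We have shown that $\dim V(\tau,\eta,\chi)\le h$ for one pair $(\tau,\eta)$ with $\eta\ne1$.

The dimension of $V(\tau,\eta,\xi)$ is unchanged when the triple is conjugated over $\Q$. The field $k(\mu_m)$ has degree $2(m-1)$ and is unramified at $p$, so it is linearly disjoint from $\Q(\mu_{p^\infty})$. The $2(m-1)$ triples $(\tau,\eta,\chi)$ with $\eta\ne1$ are therefore all conjugate. The sum of their eigenspaces is the $\chi$-eigenspace of $A_0(N)\otimes\overline\Q_p$, and the lemma follows.
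\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $L$ as in Proposition~\ref{prop:small}, and let $A=\Res_{L/K}(A_0)_L$. Then $\dim A=(m-1)[L:K]$. Let $\chi$ be a character of finite order of $\Gal(K_P^{\ab}(p)/K)$. Frobenius reciprocity and Lemma~\ref{lem:rank} give
\[
r(A/K,\chi)=r(A_0/L,\chi|_{G_L})\le2(m-1)\dim H(L)<\dim A.
\]
Any finite place of $K$ not above $P$ is unramified in $K_P^{\ab}(p)$ and has residue characteristic different from $p$. By Proposition~\ref{prop:criterion}, the field $K_P^{\ab}(p)$ is not large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Arrange (K1) and (K2), and add $p$ to $S$. Choose an odd prime $m>1/\varepsilon$ with $m\nmid p[K:\Q]$ and $k\not\subset\Q(\mu_m)$. By Kummer theory and Chebotarev's theorem, there is a prime $n\equiv1\pmod m$ outside $S$ such that no element of $S$ is an $m$th power modulo $n$. Let $F$ be the subfield of $\Q(\mu_n)$ of degree $m$. Then $S\subset P(F)$, and Theorem~\ref{thm:precise} applies.
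\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
For $p=2$ we have $k=\Q(\sqrt{-7})$, and we can take $E=X_0(49)$. Here $\Q(E[2])=k$, so $K=\Q(E[4])$ is a Galois $2$-extension of $\Q$. The only bad prime of $E/\Q$ is $7$. The reduction there is potentially good, and becomes good once the $4$-torsion is rational \cite{ST}. Thus (K1) and (K2) hold.

Let $F$ be the maximal real subfield of $\Q(\mu_n)$. Then $P(F)$ consists of the primes $q\not\equiv\pm1\pmod n$, and it contains $2$. As $n$ is prime we have $m\ne7$, so $k\not\subset\Q(\mu_m)$. The field in the corollary is contained in $K_{P(F)}^{\ab}(2)$, which is not large by Theorem~\ref{thm:precise}.
\end{proof}

\begin{remark}
The proof does not show that $A$ has finite rank over $K_P^{\ab}(p)$. This is why it needs no hypothesis on class numbers, $L$-values or Iwasawa $\mu$-invariants.
\end{remark}

\section{The maximal pro-$p$ extension}\label{sec:full}

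In this section we prove part (2) of Theorem~\ref{thm:main}, so $K$ is real abelian and $p$ is odd. For nonabelian groups, the bound on multiplicities obtained as in Lemma~\ref{lem:rank} grows with the dimension of the representation. We therefore need a Selmer group that actually vanishes. We use the following two results, from \cite{Was} and \cite[Chapter II, \S\S9 and 14]{Maz77}.

\begin{theorem}[Washington (1978)]\label{thm:washington}
Let $\ell\ne p$ be primes. The $p$-part of the class number is bounded in the cyclotomic $\Z_\ell$-extension of an abelian number field.
\end{theorem}

\begin{theorem}[Mazur (1977)]\label{thm:mazur}
Let $p$ be an odd prime, and let $N\equiv1\pmod{12p}$ be prime. The Hecke algebra $\T$ of $J=J_0(N)$ has a maximal ideal $\mathfrak P$ containing $p$ with the following property. The $\mathfrak P$-primary component of $J[p]$, as a finite flat group scheme over $\Z[1/N]$, has a filtration with quotients isomorphic to $\Z/p\Z$ or $\mu_p$.
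\end{theorem}

\subsection{Choice of the twist}

Fix a prime $\ell\nmid6p[K:\Q]$ that is unramified in $K$. Let $F$ be the layer of degree $\ell^a$ of the cyclotomic $\Z_\ell$-extension of $\Q$, and put $P=P(F)$. The field $K'=K(i)F$ is a CM field, and $\Delta=\Gal(K'/K)$ is cyclic of order $2\ell^a$. Let $\psi\colon\Delta\to\F^\times$ be a faithful character, where $\F$ is a finite field of characteristic $p$. It sends complex conjugation to $-1$.

For a $\Z[\Delta]$-module $V$, write $V^\psi$ for the $\psi$-eigenspace of $V\otimes\F$. We take $a$ so large that
\begin{equation}\label{eq:choice}
S\subset P,\qquad\ell^{-a}<\varepsilon,\qquad\Cl(K')^{\psi}=\Cl(K')^{\psi^{-1}}=0.
\end{equation}
The first condition holds for large $a$ because no prime splits completely in the cyclotomic $\Z_\ell$-extension. For the last, note that the $p$-class group of the preceding layer over $K(i)$ is the direct summand of that of $K'$ fixed by the subgroup of $\Delta$ of order $\ell$. By Theorem~\ref{thm:washington}, the complementary summand is zero for large $a$.

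Finally, choose a prime $N\in P$ with $N\equiv1\pmod{12p}$. This is possible because $P$ is defined by congruences modulo a power of $\ell$. Let $J$, $\T$ and $\mathfrak P$ be as in Theorem~\ref{thm:mazur}.

\subsection{Eisenstein descent}

Let $M$ be a finite Galois extension of $K$ inside $K_P(p)$. It is totally real, since $p$ is odd. The field $M'=MK'$ is a CM field with $\Gal(M'/M)=\Delta$. The local degrees of $M$ over $\Q$ are prime to $\ell$, so $\psi$ is nontrivial on the decomposition group of every place of $M$ above $P$. The same holds over $K$. Put $U=\Spec\mathcal O_{M'}[1/N]$.

\begin{lemma}\label{lem:flat}
In flat cohomology, $H^1(U,\Z/p\Z)^\psi=H^1(U,\mu_p)^\psi=0$.
\end{lemma}

\begin{proof}
By class field theory and \eqref{eq:choice}, neither $H^1(K,\F(\psi))$ nor $H^1(K,\F(\psi^{-1}))$ contains a nonzero class that is unramified everywhere. By Lemma~\ref{lem:control}, the corresponding spaces of unramified classes over $M$ have no nonzero vector fixed by the $p$-group $\Gal(M/K)$. They are therefore zero. Equivalently,
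\begin{equation}\label{eq:class}
\Cl(M')^\psi=\Cl(M')^{\psi^{-1}}=0.
\end{equation}

The space $H^1(U,\Z/p\Z)^\psi$ consists of the classes in $H^1(M,\F(\psi^{-1}))$ that are unramified outside $N$. At $v\mid N$ we have $\mu_p\subset M_v$, and $\psi$ is nontrivial on $G_{M_v}$. Local duality and the Euler characteristic formula then give $H^1(M_v,\F(\psi^{-1}))=0$. So these classes are unramified everywhere, and hence zero.

For $\mu_p$ we use the Kummer sequence
\[
0\to\mathcal O(U)^\times/p\to H^1(U,\mu_p)\to\Pic(U)[p]\to0.
\]
The $\psi$-part of the last term vanishes by \eqref{eq:class}. The group of divisors supported above $N$ also has trivial $\psi$-part, because $\psi$ is nontrivial on the decomposition groups at $N$.

It remains to treat $\mathcal O_{M'}^\times$. Since $M'$ is a CM field and $\psi$ is odd, only the roots of unity can contribute. They do so only if $\psi$ is the mod $p$ cyclotomic character of $G_M$. That character is trivial on the decomposition groups at $N$, and $\psi$ is not.
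\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The ring $R=\T[\Delta]$ acts faithfully on $\Res_{K'/K}J$, and $R\otimes\Q$ is a product of number fields. Let $\mathfrak m$ be a maximal ideal of $R$ that contains $\mathfrak P$ and the kernel of $\psi\colon\Z[\Delta]\to\F$. Let $\mathfrak a\subset\mathfrak m$ be a minimal prime. Then
\[
B=(\Res_{K'/K}J)/\mathfrak a(\Res_{K'/K}J)
\]
is a nonzero abelian variety over $K$, and it does not depend on $M$.

Since $J$ has good reduction outside $N$, the Kummer map embeds $J(M')/pJ(M')$ in $H^1(U,J[p])$ as an $R$-module. By Theorem~\ref{thm:mazur}, Lemma~\ref{lem:flat} and induction along the filtration, the localisation of $H^1(U,J[p])$ at $\mathfrak m$ is zero. The Mordell--Weil theorem and Nakayama's lemma give $J(M')_{\mathfrak m}=0$. Hence
\[
B(M)\otimes\Q\cong J(M')_{\mathfrak a}=0.
\]
As $M$ was arbitrary, $B(K_P(p))$ is a torsion group. By Theorem~\ref{thm:FP}, the field $K_P(p)$ is not large.
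\end{proof}

\section{Future research}\label{sec:future}

It would be interesting to take $P$ to be the set of all primes. Our descents cannot do this, because the primes that split completely in the field cut out by a fixed Galois module have positive density. Proposition~\ref{prop:criterion} does apply to the compositum $\Q^{(2)}$ of all quadratic fields, after a small modification, and it gives the following reduction.

\begin{proposition}
Suppose that $\Q^{(2)}$ is large. Then for every $N$ there is a Dirichlet character $\chi$ with $\chi^2=1$ such that $L(f\otimes\chi,1)=0$ for every newform $f$ of weight $2$ on $\Gamma_0(N)$.
\end{proposition}

\begin{proof}
The prime $3$ has ramification index $2$ in $\Q^{(2)}$. Take $K=\Q$ and $\lambda=3$ in Lemma~\ref{lem:close}, and use the equations $y_j^4=1+3^{-4c-1}x_j^4$. If $v(x_j)\le c$, then $v(y_j)=v(x_j)-c-\frac14$, which does not lie in the value group $\frac12\Z$. So the lemma holds for $\Q^{(2)}$, and the proof of Proposition~\ref{prop:criterion} is unchanged.

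Applying it to $J_0(N)$, we find one $\chi$ for which the twist of every newform quotient has positive rank. By Kolyvagin and Logach\"ev \cite{KL}, that twist has rank zero whenever $L(f\otimes\chi,1)\ne0$.
\end{proof}

To prove that $\Q^{(2)}$ is not large, it would thus suffice to find one level at which no quadratic twist makes all the central values vanish.

In another direction, one could try to extend part (2) of Theorem~\ref{thm:main} to all $K$ and $p$. Our proof uses that $K$ is totally real and $p$ is odd to control units, and that $K$ is abelian to control class groups.

\end{document}
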